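\documentclass[11pt,twoside,a4paper]{amsart}
\usepackage[inner=2cm,outer=2cm,top=2.5cm,bottom=3cm]{geometry}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[utf8]{inputenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\mk}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ho}{\mathrm{Ho}}
\newcommand{\hyp}{\mathrm{h}}
\newcommand{\BB}{\mathrm{Bar}}
\newcommand{\lra}{\longrightarrow}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Poincar\'e duality models]{Poincar\'e duality models in every characteristic\\ and over the integers}
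\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the uniqueness conjecture of Lambrechts and Stanley over fields of any characteristic, as well as over the integers: two weakly equivalent simply connected differential Poincar\'e duality algebras embed quasi-isomorphically into a third differential Poincar\'e duality algebra. In characteristic zero this is a recent theorem of H\'ajek. We also extend the existence theorem of Lambrechts and Stanley to the integers in dimensions at least five, allowing torsion in cohomology. Both results come from a procedure that makes Poincar\'e duality strict. It consists in doing surgery on modules and recovering the product afterwards by a count of degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cohomology of a closed oriented manifold satisfies Poincar\'e duality, but an algebra of cochains that computes it usually does not. A theorem of Lambrechts and Stanley \cite{LS}, conjectured by Halperin, repairs this defect. Over a field of any characteristic, a commutative differential graded algebra (cdga) whose cohomology is a simply connected Poincar\'e duality algebra is weakly equivalent to one that satisfies duality at the level of cochains. Such models are basic in the study of configuration spaces \cite{Idr} and of string topology \cite{CHV}. They are not unique up to isomorphism, and so one needs to know how two of them are related.

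Let $\mk$ be a field or a subring of $\QQ$. All our cdgas are connected, and finitely generated and free over $\mk$ in each degree. An \textit{orientation} of a cdga $D$ is a linear map $\eps:D^n\to\mk$ that vanishes on coboundaries. It determines a morphism of complexes
\[
D\lra \Hom(D,\mk)[-n],\qquad a\mapsto \eps(a\cdot -).
\]
We say that $D$ is a \textit{Poincar\'e cdga} of dimension $n$ if this map is a quasi-isomorphism, and a \textit{differential Poincar\'e duality algebra}, or \textit{dPD algebra}, if it is an isomorphism. We call $D$ \textit{simply connected} if $D^1=0$, and \textit{cohomologically simply connected} if $H^1(D)=0$ and $H^2(D)$ is torsion-free.

Lambrechts and Stanley showed that two weakly equivalent dPD algebras $A$ and $B$ admit quasi-isomorphisms $A\to C\leftarrow B$ to a dPD algebra, provided that $n\geq 7$, that $A$ and $B$ vanish in degrees $1$ and $2$, and that $H^3(A)=0$ (\cite{LS}, Theorem 7.1). They conjectured that simple connectivity is enough. We prove:

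\newtheorem*{I1}{\normalfont\bfseries Theorem $\textbf{\ref{uniqueness}}$}
\begin{I1}
Let $\mk$ be a field or a subring of $\QQ$, and let $A$ and $B$ be weakly equivalent, cohomologically simply connected dPD algebras of dimension $n$. If $n=4$, assume that they are simply connected. Then there are a dPD algebra $C$ and injective quasi-isomorphisms $A\to C\leftarrow B$. These may be chosen to induce the same isomorphism $H^*(A)\cong H^*(B)$ as the given weak equivalence.
\end{I1}

In particular, the conjecture holds over every field, including those of characteristic two. The theorem follows from an existence result, in which the dPD algebra receives an actual morphism from the given cdga:

\newtheorem*{I2}{\normalfont\bfseries Theorem $\textbf{\ref{existence}}$}
\begin{I2}
Let $\mk$ be a field or a subring of $\QQ$, and let $D$ be a Poincar\'e cdga of dimension $n\geq 3$, with $n\neq 4$. If $n$ is even, assume that $D$ is cohomologically simply connected. Then there are a dPD algebra $C$ and an orientation-preserving quasi-isomorphism $D\to C$ which is bijective in degrees $<\lfloor (n-1)/2\rfloor$.
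\end{I2}

For $\mk=\ZZ$ and $n\geq 5$ this gives an integral version of the existence theorem of Lambrechts and Stanley (Corollary \ref{integral}). The cohomology may have torsion in any degree above $2$.

\begin{remarks}
Let us compare these results with earlier work.
\begin{enumerate}[(1)]
\item \textit{H\'ajek's theorems.} Working in characteristic zero, H\'ajek \cite{H1} proved the conjecture when $H^2(A)=0$ and when $n$ is odd. He has recently proved the remaining even-dimensional case \cite{H2}. Thus, for simply connected algebras over a field of characteristic zero, Theorem \ref{uniqueness} is due to him. Likewise, over a field and for odd $n$, the existence of a quasi-isomorphism as in Theorem \ref{existence} follows from Theorem 1.2 of \cite{H1}. We are not aware of an earlier proof of the conjecture in positive characteristic, nor of any version of either theorem over $\ZZ$.\\

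\item \textit{Hodge decompositions.} In \cite{LS} and \cite{H1} one adjoins algebra generators until the quotient by the radical of the pairing has the right cohomology. H\'ajek achieves this by producing a Hodge decomposition, and he shows that in characteristic two this is not always possible. Over $\ZZ$, torsion in cohomology is a further obstacle. We use no Hodge decompositions and adjoin no algebra generators. We first replace $D$ by a self-dual $D$-\textit{module} that agrees with $D$ up to roughly the middle degree. The product then comes for free, since among three degrees adding up to $n$ there is always one that is at most $n/3$.\\

\item \textit{Surgery.} Lambrechts and Stanley already point out that their construction resembles surgery. Our Lemma \ref{surgery} is a strict form of Ranicki's algebraic surgery \cite{Ran}. The induction that removes torsion in odd dimensions is modelled on that of Kervaire and Milnor (\cite{KM}, Section 6).\\

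\item \textit{The hypotheses.} Theorem \ref{uniqueness} fails for arbitrary connected dPD algebras, by \cite{H2}. Even if $A$ and $B$ are simply connected, $C$ may need elements of degree one, as we illustrate in Example \ref{example}. We do not know whether Theorem \ref{existence} holds for $n=4$. As in \cite{LS}, our results are about commutative algebras. We do not claim that the cochains of a manifold have a commutative model over $\ZZ$ or in positive characteristic.
\end{enumerate}
\end{remarks}

The paper is organized as follows. Section \ref{SecPrelim} fixes conventions on algebras and modules. In Section \ref{SecPairings} we introduce envelopes of a Poincar\'e cdga and explain how to do surgery on them. In Section \ref{SecDefect} we construct an envelope with the correct cohomology, and in Section \ref{SecExistence} we turn it into a dPD algebra. Section \ref{SecUniqueness} contains the proof of uniqueness. Finally, in Section \ref{SecExample} we treat models of morphisms and work out an example over $\ZZ$.

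\section{Preliminaries}\label{SecPrelim}
We collect here the elementary facts on complexes and differential graded modules that we need. For background we refer to \cite{FHT} and \cite{ML}.

Throughout, $\mk$ is a field or a subring of $\QQ$. In either case it is a principal ideal domain.

\subsection{Complexes}
Differentials have degree $+1$. A graded $\mk$-module is of \textit{finite type} if it is finitely generated and free in each degree. It need not be bounded. A submodule of such a module is \textit{split} if the quotient is of finite type. Equivalently, it is a direct summand in each degree.

A complex $X$ of finite type is a direct sum of complexes with at most two non-zero terms. Hence quasi-isomorphisms between such complexes are homotopy equivalences. The cocycles of $X^i$ always form a direct summand, and the coboundaries do so if and only if $H^i(X)$ is torsion-free. By the universal coefficient theorem, $H^i(X\otimes\FF)=0$ for all residue fields $\FF$ of $\mk$ if and only if $H^i(X)=0$ and $H^{i+1}(X)$ is torsion-free.

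\subsection{Algebras}
We follow the conventions of \cite{LS}. A \textit{cdga} is a non-negatively graded commutative differential algebra $D$ of finite type with $D^0=\mk$. We require $a^2=0$ for $a$ of odd degree, also in characteristic two. We write $D^+=D^{>0}$. Two cdgas are \textit{weakly equivalent} if they are joined by a zig-zag of quasi-isomorphisms of cdgas. We denote by $\Ho$ the localization of the category of cdgas at the quasi-isomorphisms.

\subsection{Modules and duals}
Fix a cdga $D$ and an integer $n$. By a \textit{module} we mean a $\ZZ$-graded differential left $D$-module which is of finite type over $\mk$. A module is \textit{trivial} if $D^+$ acts by zero. The \textit{dual} of a module $M$ is the module $M^\dagger$ with $(M^\dagger)^i=\Hom(M^{n-i},\mk)$ and
\[
(d\xi)(v)=-(-1)^{|\xi|}\xi(dv),\qquad (a\xi)(v)=(-1)^{|a||\xi|}\xi(av).
\]
This functor preserves quasi-isomorphisms and short exact sequences of modules.

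The \textit{cone} on a module $P$ is the acyclic module $cP=P\oplus sP$, where $(sP)^i=P^{i+1}$ and
\[
d(sp)=p-s(dp),\qquad a\cdot sp=(-1)^{|a|}s(ap).
\]
It contains $P$ as a split submodule. For a morphism $f:P\to K$ we let
\[
C(f)=(K\oplus cP)/\{(fp,p)\ ;\ p\in P\}.
\]
There is a long exact sequence $\cdots\to H^i(P)\to H^i(K)\to H^i(C(f))\to H^{i+1}(P)\to\cdots$. If $f$ is a split injection, then the projection $C(f)\to K/f(P)$ is a quasi-isomorphism.

\subsection{Truncations}\label{truncations}
Let $M$ be a module and let $Y$ be a direct summand of $M^j$. Since $D^0=\mk$, the sum $Y\oplus M^{>j}$ is a split submodule of $M$. Assume that $H^j(M)$ is torsion-free and choose for $Y$ a complement of the coboundaries. We then write
\[
\tau_jM=Y\oplus M^{>j}.
\]
The cohomology of $\tau_jM$ is $H^{\geq j}(M)$ and that of $M/\tau_jM$ is $H^{<j}(M)$.

In particular, if $D$ is cohomologically simply connected, then $\mk\oplus\tau_2D$ is a simply connected sub-cdga of $D$, and its inclusion is a quasi-isomorphism.

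\subsection{Poincar\'e cdgas}
In the above notation, an orientation $\eps$ of $D$ defines a morphism of modules $D\to D^\dagger$, the \textit{duality map}. It is a quasi-isomorphism for Poincar\'e cdgas and an isomorphism for dPD algebras.

\begin{lemma}\label{invariance}
Let $g:D\to D'$ be a quasi-isomorphism of cdgas.
\begin{enumerate}[(1)]
\item $D$ is a Poincar\'e cdga of dimension $n$ for some orientation if and only if $D'$ is.
\item If $D$ and $D'$ are dPD algebras, then $g$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\eps'$ is an orientation of $D'$, the duality map of $\eps'g$ is obtained from that of $\eps'$ by composing with $g$ and $g^\dagger$. So one is a quasi-isomorphism if and only if the other is. Since $g$ is a homotopy equivalence of complexes, every orientation of $D$ is homotopic to some $\eps'g$, and homotopic orientations have homotopic duality maps. This proves (1).

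For a dPD algebra we have $H^n(D)=D^n\cong\mk$. Hence in (2) the map $g$ preserves the orientations up to a unit. It therefore preserves the non-degenerate pairings up to a unit, and so it is injective.
\end{proof}

\section{Modules with a pairing}\label{SecPairings}
In this section and the next one, $(D,\eps)$ is a fixed Poincar\'e cdga of dimension $n$. We embed $D$ into self-dual modules and describe how the cohomology of such an embedding changes under surgery.

\begin{definition}
A \textit{pairing} on a module $M$ is a family of bilinear maps $\pa{-}{-}:M^i\times M^{n-i}\to\mk$ such that, for homogeneous $u,v\in M$ and $a\in D$:
\begin{enumerate}
\item[(P1)] $\pa{du}{v}+(-1)^{|u|}\pa{u}{dv}=0$,
\item[(P2)] $\pa{au}{v}=(-1)^{|a||u|}\pa{u}{av}$,
\item[(P3)] $\pa{u}{v}=(-1)^{|u||v|}\pa{v}{u}$,
\item[(P4)] $\pa{au}{u}=0$ if $|u|$ is odd.
\end{enumerate}
The first two conditions say that $u\mapsto\pa{u}{-}$ is a morphism $M\to M^\dagger$. If it is an isomorphism, we say that $M$ is \textit{self-dual}.
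\end{definition}

For instance, $\pa{a}{b}=\eps(ab)$ is a pairing on $D$. Conditions (P2) and (P3) give
\begin{equation}\label{swap}
\pa{au}{v}=(-1)^{|u||v|}\pa{av}{u}.
\end{equation}
Hence (P4) is automatic outside characteristic two. In every case the function $u\mapsto\pa{au}{u}$ is additive on elements of odd degree, so (P4) can be checked on the summands of a direct sum.

Let $M$ be a module with a pairing, which may be zero. We extend it to $\hyp M=M\oplus M^\dagger$ by
\[
\pa{u+\xi}{v+\eta}=\pa{u}{v}+\xi(v)+(-1)^{|u||\eta|}\eta(u).
\]
This is a pairing. Its matrix is triangular with invertible diagonal blocks, so $\hyp M$ is self-dual.

\begin{lemma}\label{reduction}
Let $Q$ be self-dual and let $L\subset Q$ be a split submodule. Then $L^\perp$ is a split submodule, we have $L^{\perp\perp}=L$ and $L^\perp\cong (Q/L)^\dagger$, and there is an exact sequence
\[
0\lra L^\perp\lra Q\lra L^\dagger\lra 0.
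\]
If $L\subset L^\perp$, then $L^\perp/L$ is self-dual.
\end{lemma}

\begin{proof}
The sequence is the dual of $0\to L\to Q\to Q/L\to 0$, read through $Q\cong Q^\dagger$. This gives the first assertions. If $L\subset L^\perp$, the pairing descends to $L^\perp/L$, and it has no radical because $L^{\perp\perp}=L$. Since $L^\perp/L$ is a summand of $Q/L$, every linear form on it extends to $Q/L$. It is therefore represented by an element of $L^\perp$.
\end{proof}

\begin{definition}
An \textit{envelope} of $D$ is a self-dual module $Q$ that contains $D$ as a split submodule, in such a way that $\pa{a}{b}=\eps(ab)$ for $a,b\in D$. Its \textit{defect} is the submodule $K=D^\perp$.
\end{definition}

Envelopes exist, since $\hyp D$ is one. If $Q$ is an envelope with defect $K$ and $W$ is self-dual, then the orthogonal sum $Q\oplus W$ is an envelope with defect $K\oplus W$.

\begin{lemma}\label{defect}
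Let $Q$ be an envelope with defect $K$. Then the sum map $D\oplus K\to Q$ and the map $K\to K^\dagger$ given by the pairing are quasi-isomorphisms. In particular, $D\to Q$ is a quasi-isomorphism if and only if $K$ is acyclic.
\end{lemma}

\begin{proof}
We have an exact sequence $0\to K\to Q\to D^\dagger\to 0$, and the composite $D\to Q\to D^\dagger$ is the duality map, which is a quasi-isomorphism. This proves the first claim. It follows that the composite
\[
D\oplus K\lra Q\cong Q^\dagger\lra D^\dagger\oplus K^\dagger
\]
is a quasi-isomorphism. It is diagonal because $D\perp K$, and the second claim follows.
\end{proof}

We say that a morphism $f:P\to K$ is \textit{isotropic} if $\pa{fp}{fp'}=0$ for all $p,p'\in P$. It then induces a morphism
\[
\theta:C(f)\lra P^\dagger,\qquad \theta[x,c]=\pa{x}{f(-)}.
\]
The following lemma is our only tool for modifying envelopes.

\begin{lemma}\label{surgery}
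Let $K$ be the defect of an envelope and let $f:P\to K$ be isotropic. Then there is an envelope whose defect $K'$ fits into a long exact sequence
\[
\cdots\lra H^i(K')\lra H^i(C(f))\stackrel{\theta}{\lra}H^i(P^\dagger)\lra H^{i+1}(K')\lra\cdots .
\]
There is such a sequence also with coefficients in any residue field of $\mk$.
\end{lemma}

\begin{proof}
Let $Q$ be the given envelope. Give $cP$ the zero pairing and let $Q_1=Q\oplus\hyp(cP)$. The submodule
\[
L=\{(fp,p)\ ;\ p\in P\}\subset K\oplus cP\subset Q_1
\]
is isomorphic to $P$ and is orthogonal to itself and to $D$. The projection to $cP$ kills $D$ and maps $L$ isomorphically onto a split submodule. Hence $D\cap L=0$ and $D\oplus L$ is split in $Q_1$. By Lemma \ref{reduction}, the module $L^\perp/L$ is an envelope of $D$, with defect $K'=(D\oplus L)^\perp/L$.

The map $Q_1\to D^\dagger\oplus L^\dagger$ is surjective. So the orthogonal of $D$ in $Q_1$, which is $K\oplus cP\oplus (cP)^\dagger$, maps onto $L^\dagger$ with kernel $(D\oplus L)^\perp$. Dividing by $L$ we obtain an exact sequence of modules of finite type
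\[
0\lra K'\lra C(f)\oplus (cP)^\dagger\lra P^\dagger\lra 0,
\]
whose last map restricts to $\theta$ on $C(f)$. It remains to note that $(cP)^\dagger$ is contractible as a complex.
\end{proof}

We will say that $K'$ is obtained by \textit{surgery on $f$}.

\section{Killing the defect}\label{SecDefect}
In this section we construct an envelope with acyclic defect. For each parity of $n$ there are two steps. The first one concentrates the cohomology of the defect in a single degree, and the second one removes what is left.

We begin with even dimensions.

\begin{lemma}\label{even1}
Let $n=2m$. There is an envelope whose defect has free cohomology, concentrated in degree $m$.
\end{lemma}

\begin{proof}
Let $K$ be the defect of any envelope and let $P=K^{\geq m}$. Regard $Y=K^m$ as a trivial module in degree $m$, with zero differential. The projection $\pi:P\to Y$ is then a morphism of modules. Give $Y$ the negative of the pairing of $K$, and add the self-dual module $W=\hyp Y$ to the envelope. The morphism
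\[
f:P\lra K\oplus W,\qquad f(p)=(p,\pi p)
\]
is isotropic. Indeed, only pairs of elements of degree $m$ need to be considered, and for them the two summands cancel. Let $K'$ be obtained by surgery on $f$, and let $\FF$ be a residue field of $\mk$.

The map $f$ is a split injection and its cokernel vanishes in degrees $>m$. Hence $H^i(C(f)\otimes\FF)=0$ for $i>m$. The module $P^\dagger$ also vanishes in degrees $>m$. Its component of degree $m$ is $\Hom(Y,\mk)$, and $\theta$ maps the cocycles $Y^\dagger\subset W$ onto it. So $\theta$ is surjective on $H^m(-\otimes\FF)$. Lemma \ref{surgery} now gives $H^i(K'\otimes\FF)=0$ for $i>m$. By Lemma \ref{defect} the same holds for $i<m$. As this is true for every $\FF$, the cohomology of $K'$ is free and concentrated in degree $m$.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{existence} where simple connectivity is used.

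\begin{lemma}\label{even2}
Let $n=2m$ and assume that $D$ is cohomologically simply connected. Then $D$ has an envelope with acyclic defect.
\end{lemma}

\begin{proof}
Let $K$ be as in Lemma \ref{even1} and let $E=H^m(K)$. By Lemma \ref{defect}, the induced pairing on $E$ is perfect. Let $W$ be the trivial module $E$ in degree $m$, with the negative of this pairing, and add $W$ to the envelope. We will do surgery on the diagonal of $H^m(K\oplus W)=E\oplus E$.

Choose a linear map $\sigma:E\to K^m$ that selects cocycle representatives. Consider the free module $F=D\otimes E$, with $d(a\otimes e)=da\otimes e$, and the morphism
\[
g:F\lra K\oplus W,\qquad g(1\otimes e)=(\sigma e,e).
\]
By our hypothesis on $D$, we have $H^m(F)=E$ and $H^{m+1}(F)=0$, and $H^{m+2}(F)$ is torsion-free. So we may form $I=\tau_{m+2}F$, and the cohomology of $F/I$ is $E$, in degree $m$. The submodule $J=\tau_{m+1}K$ is acyclic and contains $K^{\geq m+2}$, so it contains $g(I)$. Let
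\[
P=(F\oplus J)/\{(x,-gx)\ ;\ x\in I\},\qquad f:P\lra K\oplus W,\quad f[x,y]=gx+y.
\]
The exact sequence $0\to J\to P\to F/I\to 0$ shows that $P$ is of finite type and that its cohomology is $E$, in degree $m$.

The module $P$ vanishes in degrees $<m$, and $P^m=1\otimes E$. Since
\[
\pa{f(1\otimes e)}{f(1\otimes e')}=\pa{e}{e'}-\pa{e}{e'}=0,
\]
the morphism $f$ is isotropic. In cohomology it is the diagonal $E\to E\oplus E$. Hence the cohomology of $C(f)$ is the quotient of $E\oplus E$ by the diagonal, and that of $P^\dagger$ is $\Hom(E,\mk)$, both in degree $m$. The map $\theta$ sends $(e,e')$ to $\pa{e-e'}{-}$, so it is a quasi-isomorphism. By Lemma \ref{surgery}, surgery on $f$ gives an acyclic defect.
\end{proof}

We now turn to odd dimensions. Here every morphism from a module concentrated in degrees $>n/2$ is isotropic, for degree reasons.

\begin{lemma}\label{odd1}
Let $n=2m+1$, let $K$ be the defect of an envelope, and let $G$ be the torsion submodule of $H^{m+1}(K)$. Then there is an envelope whose defect has cohomology $G$, concentrated in degree $m+1$.
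\end{lemma}

\begin{proof}
Let $S\subset K^{m+1}$ consist of the elements having a non-zero multiple that is a coboundary. It is a direct summand, it consists of cocycles, and $S/dK^m=G$. Choose a complement $Y$ of $S$. Let $f$ be the inclusion of $P=Y\oplus K^{>m+1}$, and let $K'$ be obtained by surgery on $f$.

The cohomology of $K/P$ is $H^i(K)$ in degrees $i\leq m$, it is $G$ in degree $m+1$, and it vanishes in higher degrees. Since $P^\dagger$ vanishes in degrees $>m$, Lemma \ref{surgery} gives $H^i(K')=0$ for $i>m+1$, together with an exact sequence
\[
H^m(K)\lra H^m(P^\dagger)\lra H^{m+1}(K')\lra G\lra 0.
\]
Its first map is the composite $H^m(K)\cong H^m(K^\dagger)\to H^m(P^\dagger)$. This map is surjective, because a linear form on $Y$, extended by zero on $S$, is a cocycle of $K^\dagger$. Hence $H^{m+1}(K')\cong G$.

Finally, $H^i(K')\cong H^i(K'^{\dagger})$ is an extension of $\Hom(H^{n-i}(K'),\mk)$ by $\mathrm{Ext}(H^{n-i+1}(K'),\mk)$. Both terms vanish for $i\leq m$.
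\end{proof}

\begin{lemma}\label{odd2}
Let $n=2m+1$. Then $D$ has an envelope with acyclic defect.
\end{lemma}

\begin{proof}
Over a field this is Lemma \ref{odd1}, so let $\mk\subset\QQ$. By that lemma, we may start with a defect $K$ whose cohomology is a finite group $G$ in degree $m+1$. Suppose that $G\neq 0$. We will construct a defect $K'$ such that the torsion of $H^{m+1}(K')$ has fewer elements than $G$. The result then follows by applying Lemma \ref{odd1} again and using induction on $|G|$.

Choose a cocycle $z\in K^{m+1}$ whose class has order $p\geq 2$, and choose $t\in K^m$ with $dt=pz$. Let $\lambda=\pa{t}{z}$. We first arrange that
\begin{equation}\label{framing}
\lambda\in\{0,1,\dots,p-1\}.
\end{equation}
If $m$ is even, then (P1) and (P3) give $2\pa{t}{dt}=0$, so $\lambda=0$. Let $m$ be odd and let $b\in\mk$. Consider the trivial module $W$ with basis $y_1,y_2$ in degree $m$ and $dy_1,dy_2$ in degree $m+1$, and with the pairing
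\[
\big(\pa{y_i}{dy_j}\big)=\big(\pa{dy_i}{y_j}\big)=\begin{pmatrix}b&1\\1&0\end{pmatrix}.
\]
It is acyclic and self-dual. Add it to the envelope, and replace $z$ by $z+dy_1$ and $t$ by $t+py_1$. This changes $\lambda$ into $\lambda+pb$. Since $\ZZ\to\mk/p\mk$ is surjective, a suitable $b$ gives \eqref{framing}.

Let $Y$ be a complement of the cocycles in $K^{m+1}$. The submodule $J=Y\oplus K^{>m+1}$ is acyclic and contains $D^+z$. Let $Du$ be the free module on a cocycle $u$ of degree $m+1$, and let
\[
P=(Du\oplus J)/\{(au,-az)\ ;\ a\in D^+\},\qquad f:P\lra K,\quad f[au,y]=az+y.
\]
Then $P$ is concentrated in degrees $\geq m+1$ and $P/J=\mk u$. So $f$ is isotropic, and the cohomology of $P$ is free on $[u]$.

It follows that $C(f)$ has cohomology only in degrees $m$ and $m+1$. We have $H^{m+1}(C(f))=G/\mk[z]$, which has $|G|/p$ elements, and $H^m(C(f))$ is free on the class of $[t,p\,su]$. The cohomology of $P^\dagger$ is $\mk$ in degree $m$, and $\theta$ sends the class of $[t,p\,su]$ to $\lambda$. Hence surgery on $f$ gives a defect $K'$ with an exact sequence
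\[
0\lra \mk/\lambda\mk\lra H^{m+1}(K')\lra G/\mk[z]\lra 0.
\]
If $\lambda\neq 0$, the middle term has at most $\lambda|G|/p<|G|$ elements. If $\lambda=0$, its torsion injects into $G/\mk[z]$. In both cases $K'$ is as required.
\end{proof}

\section{Existence of Poincar\'e duality models}\label{SecExistence}
An envelope is only a module, and it may be non-zero in negative degrees. We first cut it down so that it agrees with $D$ in low degrees. We then show that it carries a product.

\begin{lemma}\label{cut}
Let $D$ be a Poincar\'e cdga of dimension $n$ that has an envelope with acyclic defect, and let $c=\lfloor(n-1)/2\rfloor$. Then there are a self-dual module $C$ and a quasi-isomorphism of modules $\varphi:D\to C$ that preserves the pairings, is bijective in degrees $<c$ and is split injective in degree $c$.
\end{lemma}

\begin{proof}
Let $Q$ be the envelope. By Lemma \ref{defect}, the module $X=Q/D$ is acyclic. Let $N\subset Q$ be the preimage of $\tau_cX$. Then $N/D$ and $Q/N$ are acyclic. Moreover, $N$ agrees with $D$ in degrees $<c$ and with $Q$ in degrees $>c$, and $D^c$ is a summand of $N^c$.

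By Lemma \ref{reduction}, the module $N^\perp\cong(Q/N)^\dagger$ is acyclic and concentrated in degrees $\geq n-c$. Since $n-c>c$, it is contained in $N=N^{\perp\perp}$. Hence $C=N/N^\perp$ is self-dual, and $N\to C$ is a quasi-isomorphism which is bijective in degrees $\leq c$. We let $\varphi$ be the composite $D\to N\to C$.
\end{proof}

\begin{proposition}\label{product}
Let $D$ be a cdga with an orientation of degree $n\geq 1$. Let $C$ be a self-dual module and let $\varphi:D\to C$ be a morphism of modules that preserves the pairings. Assume that $\varphi$ is bijective in degrees $<n/3$, and split injective in degree $n/3$ if this is an integer. Then $C$ is a dPD algebra, in such a way that $\varphi$ is an orientation-preserving morphism of cdgas.
\end{proposition}

\begin{proof}
We have $C^i=0$ for $i<0$ and $C^0=\mk\,\varphi(1)$. Write $C^{\leq n/3}=\varphi(D^{\leq n/3})\oplus Y$, where $Y$ is concentrated in degree $n/3$. Below, graded symmetry always refers to the Koszul sign rule.

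We first define a graded symmetric trilinear form $t$ on triples of total degree $n$. By linearity we may assume that each entry lies in $\varphi(D^{\leq n/3})$, in $Y$ or in $C^{>n/3}$. If no entry lies in $\varphi(D^{\leq n/3})$, then all three lie in $Y$, and we let $t$ be zero. Otherwise we move such an entry to the first place and set
\begin{equation}\label{trilinear}
t(\varphi a,v,w)=\pa{av}{w}.
\end{equation}
The right hand side is graded symmetric in $v$ and $w$ by \eqref{swap}. If $v=\varphi b$, it equals $\pa{\varphi(ab)}{w}$, which is graded symmetric in $a$ and $b$. So the definition does not depend on the entry that we move, and $t$ is graded symmetric.

Formula \eqref{trilinear} in fact holds for all $a\in D$. Indeed, if $|a|>n/3$, then one of $v,w$ has degree $<n/3$. By symmetry we may assume that $v=\varphi b$ with $|b|<n/3$, and then
\[
t(\varphi a,\varphi b,w)=(-1)^{|a||b|}\pa{b\,\varphi a}{w}=\pa{a\,\varphi b}{w}.
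\]

Since $C$ is self-dual, we may define a product on $C$ by
\[
\pa{uv}{w}=t(u,v,w).
\]
It is graded commutative and satisfies $\pa{uv}{w}=\pa{u}{vw}$. By \eqref{trilinear} we have $\varphi(a)v=av$. Hence $\varphi(1)$ is a unit and $\varphi$ is multiplicative. Three properties remain to be checked.

\textit{The Leibniz rule.} By (P1), it is equivalent to the vanishing of
\[
t(du,v,w)+(-1)^{|u|}t(u,dv,w)+(-1)^{|u|+|v|}t(u,v,dw)
\]
whenever $|u|+|v|+|w|=n-1$. This expression is graded symmetric, and one of the three entries has degree $<n/3$. So we may assume that $u=\varphi a$. The expression then becomes $\pa{d(av)}{w}+(-1)^{|av|}\pa{av}{dw}$, which is zero.

\textit{Associativity.} It suffices to show that $q(u,v,w,x)=\pa{uv}{wx}$ is graded symmetric on quadruples of total degree $n$. It is symmetric under exchanging the first two entries, the last two entries, or the two pairs. So we only need to compare the three ways of splitting four elements into two pairs. If one of the elements has degree $0$, each splitting gives a value of $t$, and they agree. Otherwise all degrees are positive, so at most two of them are $\geq n/3$. We may then write the four elements as $\varphi a,\varphi b,u,v$. Using \eqref{trilinear}, (P2) and \eqref{swap} we obtain
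\begin{align*}
q(\varphi a,\varphi b,u,v)&=t(\varphi(ab),u,v)=\pa{abu}{v},\\
q(\varphi a,u,\varphi b,v)&=\pa{au}{bv}=(-1)^{|b||u|}\pa{abu}{v},\\
q(\varphi a,v,\varphi b,u)&=\pa{av}{bu}=(-1)^{|b||v|+|u||v|}\pa{abu}{v}.
\end{align*}
These are the required signs.

\textit{Squares of odd elements.} By graded commutativity, squaring is additive on elements of a given odd degree, and it vanishes on $\varphi(D)$. So let $u$ be an odd element of $Y$ or of $C^{>n/3}$. We must show that $t(w,u,u)=0$ for all $w$ of degree $n-2|u|\leq n/3$. If $w=\varphi a$, this is (P4). If $w\in Y$, then $u\in Y$ and it holds by definition.

Finally, let $\eps_C(u)=\pa{u}{\varphi(1)}$. This is an orientation by (P1). It satisfies $\eps_C(uv)=\pa{u}{v}$ and $\eps_C\varphi=\eps$. Hence $C$ is a dPD algebra and $\varphi$ preserves the orientations.
\end{proof}

\begin{theorem}\label{existence}
Let $\mk$ be a field or a subring of $\QQ$, and let $D$ be a Poincar\'e cdga of dimension $n\geq 3$, with $n\neq 4$. If $n$ is even, assume that $D$ is cohomologically simply connected. Then there are a dPD algebra $C$ and an orientation-preserving quasi-isomorphism $D\to C$ which is bijective in degrees $<\lfloor (n-1)/2\rfloor$.
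\end{theorem}

\begin{proof}
By Lemmas \ref{even2} and \ref{odd2}, there is an envelope of $D$ with acyclic defect. Let $\varphi:D\to C$ be given by Lemma \ref{cut}. For $n=3$ and for $n\geq 5$ we have $n/3\leq\lfloor(n-1)/2\rfloor$, so Proposition \ref{product} applies.
\end{proof}

Over a field, the following consequence is the main theorem of \cite{LS} in dimensions at least five.

\begin{corollary}\label{integral}
Let $\mk$ be a field or a subring of $\QQ$. Every cohomologically simply connected Poincar\'e cdga of dimension $n\geq 5$ is weakly equivalent to a simply connected dPD algebra.
\end{corollary}

\begin{proof}
Apply Theorem \ref{existence} to the simply connected subalgebra $\mk\oplus\tau_2D$ of \ref{truncations}. Since $\lfloor(n-1)/2\rfloor\geq 2$, the resulting dPD algebra vanishes in degree $1$.
\end{proof}

\section{Uniqueness of the model}\label{SecUniqueness}
As in \cite{LS} and \cite{H1}, we compare two models by mapping both of them to a homotopy push-out. We use the bar construction for this purpose, since it is available over any ring.

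\begin{lemma}\label{pushout}
Let $A\stackrel{\alpha}{\leftarrow}M\stackrel{\beta}{\to}B$ be morphisms of cdgas, where $M$ is cohomologically simply connected and $\alpha$ is a quasi-isomorphism. Then there are morphisms of cdgas $A\stackrel{i}{\to}D\stackrel{j}{\leftarrow}B$ such that $j$ is a quasi-isomorphism and $i\alpha=j\beta$ in $\Ho$. If $\beta$ is a quasi-isomorphism, then so is $i$.
\end{lemma}

\begin{proof}
Replacing $M$ by $\mk\oplus\tau_2M$, we may assume that $M^1=0$. Let
\[
D=\BB(A,M,B)=\bigoplus_{p\geq 0}A\otimes (sM^+)^{\otimes p}\otimes B
\]
be the normalized two-sided bar construction, with the shuffle product (see \cite{ML}, Chapter X). It is a graded commutative differential algebra. Its odd elements square to zero, because the shuffles of an odd word with itself cancel in pairs. Since $sM^+$ lies in positive degrees, $D$ is connected and of finite type. Let $i$ and $j$ be the inclusions of $A$ and $B$ in the summand $p=0$.

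The map $j$ factors as $B\to\BB(M,M,B)\to\BB(A,M,B)$. The first map is a homotopy equivalence, by the standard contraction of the bar resolution. The second map preserves the filtration by $p$, which is finite in each degree. It is a quasi-isomorphism on the graded pieces, since $\alpha$ is one and all terms are free over $\mk$. Hence $j$ is a quasi-isomorphism.

The maps $i\alpha$ and $j\beta$ factor through the two inclusions $M\to\BB(M,M,M)$, followed by the same morphism to $D$. Both inclusions are sections of the augmentation $\BB(M,M,M)\to M$, which is a quasi-isomorphism of cdgas. So they agree in $\Ho$. The last assertion follows by passing to cohomology.
\end{proof}

We can now prove the conjecture.

\begin{theorem}\label{uniqueness}
Let $\mk$ be a field or a subring of $\QQ$, and let $A$ and $B$ be weakly equivalent, cohomologically simply connected dPD algebras of dimension $n$. If $n=4$, assume that they are simply connected. Then there are a dPD algebra $C$ and injective quasi-isomorphisms $A\to C\leftarrow B$. These may be chosen to induce the same isomorphism $H^*(A)\cong H^*(B)$ as the given weak equivalence.
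\end{theorem}

\begin{proof}
Assume first that $n\leq 2$ or $n=4$. The differential of a dPD algebra vanishes on $A^{n-1}$. Hence for $n\leq 2$ we have $A^1=H^1(A)=0$, and the differential is zero. For $n=4$ we have $A^1=0$, so $A^3=0$ by duality, and the differential is again zero. The same holds for $B$. Thus the given isomorphism in cohomology is an isomorphism $A\cong B$, and we may take $C=B$.

Now let $n\geq 3$ with $n\neq 4$. Let $A=E_0,E_1,\dots,E_r=B$ be the terms of the given zig-zag. We construct by induction quasi-isomorphisms $A\to D_l\leftarrow E_l$ that represent the same isomorphism in $\Ho$ as the first $l$ arrows. We start with $D_0=A$. If the next arrow is $E_l\leftarrow E_{l+1}$, we keep $D_{l+1}=D_l$ and compose. If it is $E_l\to E_{l+1}$, we apply Lemma \ref{pushout} to $D_l\leftarrow E_l\to E_{l+1}$.

We end with quasi-isomorphisms $A\to D_r\leftarrow B$. The cdga $D_r$ is cohomologically simply connected, and it is a Poincar\'e cdga of dimension $n$ by Lemma \ref{invariance}. Theorem \ref{existence} gives a quasi-isomorphism $D_r\to C$ to a dPD algebra. The composites $A\to C\leftarrow B$ are injective by Lemma \ref{invariance}.
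\end{proof}

Note that the orientation of $C$ may be rescaled so that $A\to C$ preserves orientations. The map $B\to C$ then does so as well, provided that the given isomorphism $H^n(A)\cong H^n(B)$ does. By induction on the number of algebras we also obtain:

\begin{corollary}
Any finite family of weakly equivalent simply connected dPD algebras over $\mk$ embeds quasi-isomorphically into a single dPD algebra.
\end{corollary}

\begin{proof}
For $n\neq 4$, the common target given by Theorem \ref{uniqueness} is again cohomologically simply connected, so the theorem can be iterated. For $n=4$ the algebras are all isomorphic.
\end{proof}

\section{Morphisms and one example}\label{SecExample}
The same two ingredients give strict models of morphisms, in which the model of the source may be prescribed and the two dimensions need not agree.

\begin{proposition}\label{morphisms}
Let $A$ be a cohomologically simply connected dPD algebra, and let $N$ be a Poincar\'e cdga that satisfies the hypotheses of Theorem \ref{existence}. Let $A\leftarrow M\to N$ be morphisms of cdgas, the first of which is a quasi-isomorphism. Then there are a dPD algebra $C$, a morphism $A\to C$ and a quasi-isomorphism $N\to C$ such that the two composites $M\to C$ agree in $\Ho$.
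\end{proposition}

\begin{proof}
Lemma \ref{pushout} gives $A\to D\leftarrow N$, where the second map is a quasi-isomorphism. By Lemma \ref{invariance} we may apply Theorem \ref{existence} to $D$.
\end{proof}

For instance, let $X\to Y$ be a map of simply connected closed manifolds with $\dim X\geq 5$, and let $A$ be any rational dPD model of $Y$. Taking for $M\to N$ a morphism of Sullivan minimal models that represents the map \cite{FHT}, we see that the map is modelled by a morphism of dPD algebras $A\to C$.

We close with an explicit case of Theorem \ref{uniqueness}. It shows why Theorem \ref{existence} is needed for algebras with elements of degree one.

\begin{example}\label{example}
Let $\mk=\ZZ$. Consider the simply connected dPD algebras of dimension $7$
\[
A=\ZZ[z]/(z^2)\otimes\Lambda(w),\qquad B=\ZZ[x]/(x^3)\otimes\Lambda(y),
\]
where $|x|=|z|=2$, $|y|=3$ and $|w|=5$. The differential of $A$ is zero, and that of $B$ is given by $dx=0$ and $dy=x^2$. The cohomology of $B$ has basis $1,x,xy,x^2y$. Thus both algebras have the cohomology of $S^2\times S^5$. Let
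\[
C=\ZZ[x,z]/(x^3,z^2)\otimes\Lambda(e),\qquad |e|=1,\quad de=x-z,\quad dx=dz=0.
\]
This is a dPD algebra of dimension $7$, oriented by $\eps(ex^2z)=1$. On the first factor, multiplication by $x-z$ is split injective in degree $0$, bijective from degree $2$ to degree $4$, and surjective from degree $4$ to degree $6$, with kernel spanned by $x^2+xz$. Hence $H^*(C)$ has basis $1$, $x$, $e(x^2+xz)$, $ex^2z$, and the class of $z$ equals that of $x$. It follows that the formulas
\[
z\mapsto z,\quad w\mapsto e(x^2+xz)\qquad\text{and}\qquad x\mapsto x,\quad y\mapsto e(x+z)
\]
define quasi-isomorphisms $A\to C$ and $B\to C$.

No simply connected dPD algebra $C'$ can play the role of $C$. Indeed, $C'$ would have no coboundaries in degree $2$, so the images of $z\in A$ and $x\in B$ would agree up to sign. But $z^2=0$, whereas the image of $x^2$ is non-zero by Lemma \ref{invariance}.
\end{example}

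\begin{thebibliography}{CHV22}

\bibitem[CHV22]{CHV}
K.~Cieliebak, P.~H\'ajek, and E.~Volkov, \emph{Chain-level equivariant string topology: algebra versus analysis}, arXiv:2202.06837.

\bibitem[FHT01]{FHT}
Y.~F\'elix, S.~Halperin, and J.-C. Thomas, \emph{Rational homotopy theory}, Graduate Texts in Mathematics, vol. 205, Springer-Verlag, New York, 2001.

\bibitem[H\'aj20]{H1}
P.~H\'ajek, \emph{Hodge decompositions and differential Poincar\'e duality models}, arXiv:2004.07362.

\bibitem[H\'aj26]{H2}
P.~H\'ajek, \emph{Uniqueness of differential Poincar\'e duality models}, arXiv:2609.14221.

\bibitem[Idr19]{Idr}
N.~Idrissi, \emph{The Lambrechts--Stanley model of configuration spaces}, Invent. Math. \textbf{216} (2019), 1--68.

\bibitem[KM63]{KM}
M.~Kervaire and J.~Milnor, \emph{Groups of homotopy spheres. I}, Ann. of Math. (2) \textbf{77} (1963), 504--537.

\bibitem[LS08]{LS}
P.~Lambrechts and D.~Stanley, \emph{Poincar\'e duality and commutative differential graded algebras}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{41} (2008), no.~4, 497--511.

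\bibitem[ML63]{ML}
S.~Mac~Lane, \emph{Homology}, Grundlehren der mathematischen Wissenschaften, vol. 114, Springer-Verlag, Berlin, 1963.

\bibitem[Ran80]{Ran}
A.~Ranicki, \emph{The algebraic theory of surgery. I. Foundations}, Proc. London Math. Soc. (3) \textbf{40} (1980), 87--192.

\end{thebibliography}

\end{document}
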